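# Square root $p$-adic $L$-functions on eigenvarieties for $U(r,s)\times U(r,s-1)$

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Shimura varieties and de Rham torsors. 3. Nearly overconvergent forms and differential operators. 4. Families of finite slope. 5. A family of test vectors. 6. Contraction with a dual family. 7. Local factors and the main theorem. 8. Open questions. Appendix.

## 1. Introduction

Let $V\supset V'$ be hermitian spaces of signatures $(r,s)$ and $(r,s-1)$ over an imaginary quadratic field in which the prime $p$ splits, and put $n=r+s$. The Ichino–Ikeda formula, now a theorem [BPLZZ, BPCZ], expresses the central value $L(\frac12,\pi\times\tau^\vee)$ for cuspidal representations of $U(V)$ and $U(V')$ through the square of a period.

Harris [H], continuing his work with Tilouine on triple products, interpolated these periods when $\pi$ is holomorphic and fixed and $\tau$ moves in a one-variable Hida family. His theorem assumes a Gorenstein hypothesis and a minimality hypothesis. It leaves the factors at $p$ and $\infty$ as unevaluated integrals.

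Harris, Hsieh and Yamana [HHY] have since constructed a five-variable function for Hida families on $U(2,1)\times U(1,1)$, with an explicit interpolation formula on a hyperplane of weights. For definite groups there are the ordinary constructions of Y. Liu [LiY] and Hsieh–Yamana [HY], and the finite slope construction of Dimitrakopoulou [D]. When $n=2$ one has the Bertolini–Darmon–Prasanna function, which is known to vary in Coleman families [JLZ]. I know of no construction over non-ordinary families for indefinite groups with $n\ge3$.

This paper removes the ordinarity hypothesis in every signature. The main result, Theorem 7.3, covers two settings.

* **(A)** Both $\pi$ and $\tau$ vary on their eigenvarieties, with arbitrary finite slopes. We obtain a function of all $2n-1$ variables. It interpolates the periods at the classical points of small slope throughout the range in which one holomorphic discrete series occurs in the restriction of the other. Its possible poles lie on finitely many explicit hyperplanes.
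* **(B)** As in [H], $\pi$ is fixed and $\tau$ varies in one variable, but $\tau$ need only have finite slope. The component $\pi_p$ is arbitrary and may be supercuspidal.

In both settings we compute the factors at $p$ and $\infty$. In (A) the factor at $p$ has the shape predicted by Coates and Perrin-Riou. In (B), for an explicit vector in $\pi_p$, it is a non-zero $\gamma$-factor. The function is attached bilinearly to a pair of families, so no Gorenstein or minimality hypothesis arises.

Three steps replace Hida theory.

First, $p$-adic powers of differential operators must overconverge. This is known by work of Andreatta–Iovita [AI], Graham–Pilloni–Rodrigues Jacinto [GPR] and Graham–van Hoften–Howe [GHH]. We use the definition of nearly overconvergent forms from [GPR, GHH], and reprove the estimates we need in §3.

Second, the branching law for the Levi subgroup must be interpolated. The test vector comes from an open orbit, as in [Lo, D]. To apply it to an overconvergent family we prove that the family has moments of geometric growth (Proposition 4.3). This is a coherent analogue of the lifting of eigensymbols to distributions, due to Stevens, and of Emerton's adjunction formula.

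Third, we need a holomorphic projection for forms of infinite order. It is given by a limit formula (Proposition 6.3). For $GL_2$ such projections are due to Urban [U] and [AI, GPR], and for Siegel forms of finite order to Z. Liu [LiZ].

The second and third steps both combine a Casimir operator with a slope estimate. The local calculations rest on a theorem of Li–Liu–Su–Sun [LLSS] at $p$ and on the Gelfand–Tsetlin norm formula at $\infty$. Non-split primes and other interlacing patterns are not treated; see §8.

## 2. Shimura varieties and de Rham torsors

### 2.1. Groups and weights

Let $\mathcal K\subset\mathbb C$ be the imaginary quadratic field. Fix an isomorphism $\mathbb C\simeq\mathbb C_p$, and let $\mathfrak p\mid p$ be the prime it determines. Assume $r,s\geq1$, write $V=V'\oplus\mathcal Ke$, and scale the form so that $(e,e)=-1$. Put $G=U(V)$ and $H=U(V')$.

An orthogonal basis ending in $e$ identifies $G(\mathbb Q_p)$ with $GL_n(\mathbb Q_p)$ through $\mathfrak p$. After rescaling by positive real numbers it identifies $G(\mathbb R)$ with $U(r,s)$. In both cases $H$ is the upper left block.

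In $GL_n$, let $B=TN$ be the upper triangular Borel subgroup. Let $P=MR\supset B$ be the parabolic with $M=GL_r\times GL_s$ and $R=\{u(X):X\in M_{r\times s}\}$, and put $N_M=N\cap M$. A subscript $0$ denotes $\mathbb Z_p$-points, and a prime denotes the corresponding object for $H$. Write $\mathfrak g=\mathfrak p^-\oplus\mathfrak m\oplus\mathfrak p^+$, where $\mathfrak p^+$ is spanned by the $E_{ij}$ with $i\le r<j$. Let $\varrho$ be half the sum of the roots in $\mathfrak n_M\oplus\mathfrak p^-$.

For an $M$-dominant $a\in\mathbb Z^n$, realize the irreducible representation $V_a$ of $M$ by polynomials on $N_M$, with highest weight vector $1$. Put $l=a+\varrho$. If $l$ is strictly decreasing, then $\mathbb D_a=\operatorname{Sym}(\mathfrak p^+)\otimes V_a$ is a holomorphic discrete series. The representation $\mathbb D_{a'}$ occurs in its restriction to $H(\mathbb R)$ exactly when

$$l'_1>l_1>l'_2>\dots>l'_r>l_r>l_{r+1}>l'_{r+1}>\dots>l'_{n-1}>l_n,\tag{2.1}$$

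and then it occurs once [Ko, Theorem 8.11].

Put $k_i=a'_i-a_i$ for $i\le r$ and $k_i=a_i-a_i'$ for $i>r$. Condition (2.1) says that all $k_i\ge0$, that $k_{i+1}\le a_i-a_{i+1}$ for $i<r$, and that $k_i\le a_i-a_{i+1}$ for $i>r$.

For $v=(v_1,v_2)\in N_M$ and a row vector $\xi$ of length $r$, define $y=y(v,\xi)$ by

$$(y_1,\dots,y_r)=\xi v_1^{-1},\qquad {}^t(y_{r+1},\dots,y_{n-1},1)=\text{the last column of }v_2 .$$

For $i<r$, the function $y_{i+1}$ is a combination of minors of the first $i$ rows of $v_1$, with coefficients linear in $\xi$. For $i>r$, the function $y_i$ is a minor of the first $i-r$ rows of $v_2$. So (2.1) implies that $y^k=\prod y_i^{k_i}$ lies in $V_a[\xi]$. Setting $\xi_i=E_{in}$, we regard $y^k$ as a vector of $\mathbb D_a$. It is $N'_M$-invariant of weight $a'$.

### 2.2. Classical forms

Fix neat tame levels $K'^p\subset K^p$, and an elliptic curve $E_0$ with complex multiplication by $\mathcal K$ of signature $(0,1)$. The Shimura variety of $G$ of level $K=K_pK^p$ classifies polarized abelian varieties $A$ with $\mathcal K$-action of signature $(r,s)$, with a level structure identifying $\operatorname{Hom}_{\mathcal K}(H_1(E_0),H_1(A))$ adelically with $V$. It is a union of components of a PEL variety [RSZ].

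The $\mathfrak p$-part $\mathcal H$ of $\operatorname{Hom}_{\mathcal K}(H_1^{dR}(E_0),H_1^{dR}(A))$ has rank $n$, and its Hodge subbundle $\mathrm{Fil}$ has rank $s$. Let $\mathcal P_K$ be the space of frames of $\mathcal H$ whose last $s$ vectors span $\mathrm{Fil}$. Let $\mathcal M_K=\mathcal P_K/\exp\mathfrak p^-$ be the space of graded frames. The Gauss–Manin connection makes $\mathfrak g$ act on $\mathcal P_K$ by vector fields which trivialize the tangent bundle (see [GHH]).

Over $\mathbb C$, the orthonormal frames form $G(\mathbb Q)\backslash G(\mathbf A)/K$. Automorphic forms killed by a power of $\mathfrak p^-$ are restrictions of regular functions on $\mathcal P_K$, compatibly with $\mathfrak g$ and with Hecke operators. We call these forms *classical*.

The map $A'\mapsto A'\times E_0$ gives $\mathcal P'\to\mathcal P$. Pullback along it, denoted $\mathrm{res}$, is restriction of automorphic forms. The restriction of a classical cusp form is classical and rapidly decreasing, hence cuspidal.

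### 2.3. The Igusa tower

From now on we work with Berkovich spaces over $\mathbb C_p$, above the locus of good reduction. Write $\mathcal P\to\mathcal M\to\mathcal X$ for the limits over $K_p$.

Choose a basis of $\mathbb Z_p(1)$. On $\mathcal X$ there is then the Hodge–Tate sequence [CS]
$$0\to\mathcal H/\mathrm{Fil}\to\mathcal O^n\to\mathrm{Fil}\to0.$$
Where the subbundle is spanned by the columns of a matrix $\binom{1_r}{z}$, these columns and the images of the last $s$ basis vectors define a section $s_{HT}$ of $\mathcal M$.

The locus $z=0$ consists of the ordinary points at which the first $r$ basis vectors span the multiplicative part. There the unit root splitting lifts $s_{HT}$ to $\mathcal P$. Let $\mathcal I\subset\mathcal P$ be the image of this lift; we use the same letter for its image in $\mathcal M$. It is compact, $\mathcal I/R_0$ is the Igusa tower, and $\mathcal P'\to\mathcal P$ maps $\mathcal I'$ into $\mathcal I$.

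As in [GHH], let $g\in P(\mathbb Q_p)$ act simultaneously on the level structure, and on the frame through its image in $M$. This action, written $*$, preserves $\mathcal I$.

Put $t_i=\operatorname{diag}(p1_i,1_{n-i})$ and
$$Y_w=\{s_{HT}(x)\,m:\ |z(x)|\le p^{-w},\ m\equiv1\bmod p^w\}\subset\mathcal M .$$
These compact domains are defined at principal level $p^w$. They form a basis of neighbourhoods of $\mathcal I$. The element $u(X)t_r$ changes $z$ into $pz(1-Xz)^{-1}$ and $m$ into $\operatorname{diag}(1-Xz,(1-zX)^{-1})\,m$. Hence $Y_w$ is stable under $t_r$, and similarly under $B_0$.

Finally, fix a holomorphic form $h$ of level $GL_n(\mathbb Z_p)$ lifting a power of the Hasse invariant. Its norm $|h|$ is taken in an integral frame.

## 3. Nearly overconvergent forms and differential operators

### 3.1. Germs

Let $\Omega$ be a reduced affinoid over $\mathbb C_p$. A *neighbourhood* will mean a compact analytic domain $Y$, at some finite level, which is a neighbourhood of the image of $\mathcal I$. A *germ* over $\Omega$ is an analytic function on some $Y\times\Omega$, up to shrinking $Y$. We write $\|f\|_Y$ and $\|f\|_{\mathcal I}$ for the supremum norms on $Y\times\Omega$ and $\mathcal I\times\Omega$.

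The Lie algebra $\mathfrak g$ acts by bounded operators on each $\mathcal O(Y\times\Omega)$, and $P(\mathbb Q_p)$ acts on germs. A germ is *holomorphic* if it comes from $\mathcal M$. It has *weight* $\kappa:T_0\to\mathcal O(\Omega)^\times$ if $b*f=\kappa(b)f$ for $b\in B_0$. In that case $\mathfrak n_M$ kills it and $\operatorname{Lie}T$ acts on it by the derivative $d\kappa$.

The action of $R(\mathbb Q_p)$ is smooth and commutes with $\mathfrak g$. For $g\in M(\mathbb Q_p)$, let $[g]f$ be the average of $g*f$ over $R_0$. Given a character $\psi$ of $\mathbb Q_p$ with kernel $\mathbb Z_p$, an integer $m\ge1$ and $j\in\{0,\dots,p^m-1\}^r$, define a projector on $R_0$-invariant germs by
$$e_jf=p^{-mr}\sum_{X\in(p^{-m}\mathbb Z_p/\mathbb Z_p)^r}\psi(-jX)\,u(0|X)*f .$$
Here $X$ is placed in the last column.

**Lemma 3.1.** *For a suitable $\psi$, the operators $E_{ii'}\in\mathfrak p^+$, $\ e_j$, $\ p^{-m}(E_{in}-j_i)e_j$ and $[g]$ do not increase $\|\cdot\|_{\mathcal I}$ on $R_0$-invariant germs.*

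*Proof.* Such a germ restricts to a $p$-adic modular form, whose norm is the supremum of the norms of its Serre–Tate expansions. View an expansion $\int q^\xi\,d\mu(\xi)$ as a measure $\mu$ on $M_{r\times s}(\mathbb Z_p)$.

By Katz [Ka], $E_{ii'}$ acts as $q_{ii'}\partial/\partial q_{ii'}$, after replacing $q$ by $q^{-1}$ if necessary. So it multiplies $\mu$ by $\xi_{ii'}$. The element $u(X)$ multiplies $q_{ii'}$ by a root of unity $\psi(X_{ii'})$; see [Ho, GHH]. Hence $e_j$ multiplies $\mu$ by the characteristic function of the set where $\xi_{in}\equiv j_i \bmod p^m$ for all $i$. This proves the first three assertions.

Finally, $g*$ is an isometry. After conjugation by a power of $t_r$, averaging over $R_0$ is again multiplication by a characteristic function. ∎

We fix this $\psi$.

### 3.2. Two estimates

The first lemma adapts an argument of [GPR, §4]. The second is a form of the overconvergence theorem of [GHH].

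**Lemma 3.2.** *Let $f_i$ be functions on a single $Y\times\Omega$, and let $m_i\ge0$ be integers with $\|f_i\|_Y\le C^{1+m_i}$. Suppose that there are $\theta>0$ and a lattice $\mathfrak L\subset\mathfrak m\oplus\mathfrak p^-$ such that $\|bf_i\|_{\mathcal I}\le C\theta^{m_i}$ for every product $b$ of elements of $\mathfrak L$, including $b=1$. Then for every $\theta'>\theta$ there are a neighbourhood $Y'$ and a constant $C'$ with $\|f_i\|_{Y'}\le C'\theta'^{\,m_i}$.*

*Proof.* Shrink $\mathfrak L$ so that $\mathcal I\exp(p^2\mathfrak L)\subset Y$. Taylor's formula bounds $f_i$ by $C\theta^{m_i}$ on this set.

At ordinary points $z$ is $\mathbb Q_p$-rational. So at level $p^w$ the ordinary part of $Y_w$ is $\mathcal I\cdot\{m\equiv1\bmod p^w\}$. The unit root splitting is continuous on the ordinary locus. We may therefore shrink $Y$ until its ordinary part $Y^{ord}=\{|h|=1\}$ lies in $\mathcal I\exp(p^2\mathfrak L)$.

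Cover $Y\times\Omega$ by finitely many affinoids on which $h$ is represented by a function, and let $\mathcal B$ be the ring of power-bounded functions on one of them. The algebra $\mathcal B/p$ is finitely presented, so it is a flat base change of a noetherian algebra containing $h$. Its $h$-power torsion is thus killed by some $h^c$. By induction on $e$, the $h$-power torsion of $\mathcal B/p^e$ is killed by $h^{ce}$.

If $f\in\mathcal B$ is bounded by $p^{-e}$ where $|h|=1$, then $f$ is $h$-power torsion modulo $p^e$, so $h^{ce}f\in p^e\mathcal B$. Take $c$ valid for all the affinoids. For $0<\delta<1$ we get
$$|f|\le p\,\|f\|_{Y^{ord}}^{1-\delta}\,\|f\|_Y^{\delta}\quad\text{on the neighbourhood } Y\cap\{|h|\ge p^{-\delta/c}\}.$$
Now take $\delta$ small. ∎

Write $(E-j)^\gamma=\prod_{i\le r}(E_{in}-j_i)^{\gamma_i}$ for $\gamma\in\mathbb N^r$.

**Lemma 3.3.** *Let $f_\gamma$ be $R_0$-invariant functions on a single $Y\times\Omega$, with $\|f_\gamma\|_Y\le Cp^{m_0|\gamma|}$. If $m>m_0$, then $\sum_\gamma(E-j)^\gamma e_jf_\gamma$ converges uniformly on a neighbourhood.*

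*Proof.* Replace $f_\gamma$ by $e_jf_\gamma$, changing $Y$ and $C$. The terms of the series grow at most geometrically on $Y$.

Choose $w\ge m$ so large that $\mathfrak L=p^w\mathfrak m_0+p^{2w}\mathfrak p^-_0$ acts on $\mathcal O(Y\times\Omega)$ with norm at most $1$. Put $\eta_i=p^{-m}(E_{in}-j_i)$. The lattice spanned by $1$, the $\eta_i$, $\mathfrak p_0^+$ and $\mathfrak L$ is closed under brackets.

Let $b$ be a product of elements of $\mathfrak L$. Then $b\eta^\gamma$ is an integral combination of products $b_1b_2$, with $b_1$ a monomial in the $\eta_i$ and $\mathfrak p^+_0$, and $b_2$ a monomial in $\mathfrak L$. The projector $e_j$ fixes $b_2f_\gamma$, so Lemma 3.1 gives
$$\|b(E-j)^\gamma f_\gamma\|_{\mathcal I}\le p^{-m|\gamma|}\|f_\gamma\|_Y\le Cp^{(m_0-m)|\gamma|}.$$
Apply Lemma 3.2. ∎

## 4. Families of finite slope

### 4.1. Families and dual families

The domain $Y_w$ extends to a domain $\overline Y_w$ over a toroidal compactification [BP, §4]. Let $S_w(\Omega,\kappa)$ be the Banach module of functions of weight $\kappa$ on $\overline Y_w\times\Omega$ that vanish on the boundary. The union $S(\Omega,\kappa)$ over $w$ is the usual module of overconvergent, locally analytic cuspidal families [AIP, Br, BP]. For $t\in T(\mathbb Q_p)$ with $tN_0t^{-1}\subset N_0$, it carries the integrally normalized operator
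$$U_t=\sum_{g\in N_{M,0}/tN_{M,0}t^{-1}}[gt].$$

**Definition 4.1.** Let $\alpha:T(\mathbb Q_p)\to\mathcal O(\Omega)^\times$ and $\alpha':T'(\mathbb Q_p)\to\mathcal O(\Omega)^\times$ be continuous characters, with restrictions $\kappa$ to $T_0$ and $\kappa'$ to $T_0'$.

A *family* on $G$ is an element $F\in S(\Omega,\kappa)$ with $U_tF=\alpha(t)F$.

A *dual family* on $H$ is an $\mathcal O(\Omega)$-linear map $\lambda:S'(\Omega,\kappa')\to\mathcal O(\Omega)$, bounded on each $S'_w$, with $\lambda\circ U_t=\alpha'(t)\lambda$. It is given together with specializations $\lambda_x$ at the points $x$ of $\Omega$, which have the same properties and satisfy $\lambda(f)(x)=\lambda_x(f_x)$.

Dual families take the place of the anti-ordinary families of [H]. By the references just given, the part of $S$ of bounded slope is, locally on weight space, finite projective and compatible with base change. The eigenvariety is the spectrum of the Hecke algebra acting on it. Eigenvectors and eigenfunctionals therefore give families and dual families on all its components. At a point where it is étale over weight space, they can be chosen with any prescribed specialization.

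The boundary enters our proofs only through the next lemma, proved in §A.1.

**Lemma 4.2.** *Let $f$ be analytic on $Y_w\times\Omega$, and suppose that $f_x\in S_w(x,\kappa_x)$ for a Zariski dense set of $x$. Then $f\in S_{w'}(\Omega,\kappa)$ for some $w'$ depending only on $w$, and its norm there is at most $\|f\|_{Y_w}$.*

### 4.2. The two settings

Call a reduced affinoid *standard* if it is finite over a polydisc of weights containing a locally algebraic weight, and each irreducible component maps onto that polydisc.

**(A)** We take $\Omega=\Omega_1\times\Omega_2$, where $\Omega_1$ and $\Omega_2$ are standard of dimensions $n$ and $n-1$. We take a family $F$ over $\Omega_1$ and a dual family $\lambda$ over $\Omega_2$, extended to $\Omega$ by linearity.

**(B)** We take a cuspidal $\pi$ with $\pi_\infty=\mathbb D_a$, and a form $F=1\otimes f_p\otimes f^{p,\infty}\in\pi$ of some weight $\kappa$. No eigenvector condition for the $U_t$ is imposed. We take a dual family $\lambda$ over a standard curve $\Omega$ on which only $\kappa'_1$ varies. For $i\geq2$, the quotient $\kappa'_i/\kappa_i$ is a fixed algebraic character compatible with (2.1). If $r,s\ge2$, we assume that $\operatorname{ord}_p\alpha'(t_r)$ is everywhere less than the constant $l'_r-l'_{r+1}$.

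The setting of [H] is (B) with slope zero and $k_i=0$ for $i\ge2$.

A point $x\in\Omega$ is *arithmetic* if $\kappa_x$ and $\kappa'_x$ are locally algebraic, their algebraic parts $a$ and $a'$ satisfy (2.1), and $F_x$ is a classical cusp form. It has *small slope* if moreover
$$\operatorname{ord}_p\alpha_x(t_i)<l_i-l_{i+1}\quad(1\le i<n,\ i\ne r),\qquad\operatorname{ord}_p\alpha'_x(t_r)<l'_r-l'_{r+1}.\tag{4.1}$$
The first condition is omitted in (B), and the second when $s=1$.

Arithmetic points of small slope are Zariski dense. Indeed, in (A) the weights in a given congruence class which satisfy (2.1) and have all gaps large are Zariski dense, and $F_x$ is classical there by the classicality theorem [Br, BP]. In (B) one lets $a'_1$ tend to infinity.

A classical eigenform of finite slope whose character is trivial modulo $p^w$ has level $p^w$. Take $w$ large, and let $Y$ be the union of the components of $Y_w$ which meet $\mathcal I$. Then at every arithmetic point $F_x$ is the restriction to $Y$ of a cusp form of this fixed level. Classicality of specializations will always be meant in this uniform sense.

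### 4.3. The moments of a family

We are in setting (A); put $A=\mathcal O(\Omega_1)$. For $\nu$ in the root lattice, put
$$c_\nu=\langle d\kappa+\varrho,\nu\rangle-\tfrac12\langle\nu,\nu\rangle\in A,\tag{4.2}$$
and define $c'_\nu$ in the same way for $H$.

In this subsection $\nu=\sum_{i\ne r}\nu_i(\epsilon_i-\epsilon_{i+1})$ with $\nu_i\ge0$, and its height is $\sum\nu_i$. Let $d_i$ be the integer part of the maximum of $\operatorname{ord}_p\alpha(t_i)$ on $\Omega_1$. Put
$$D_F=\prod_{\nu\ne0,\ \nu_i\le d_i\text{ for all }i}c_\nu .$$
At an arithmetic point $c_\nu\ge\sum\nu_i(l_i-l_{i+1}-\nu_i)$. So $D_F(x)\ne0$ if $d_i<l_i-l_{i+1}$ for all $i\ne r$.

Let $\mathfrak m$ act on $A[N_M]$ by the formulas that define $V_a$, with $d\kappa$ in place of $a$.

**Proposition 4.3.** *There is an $A$-linear, $\mathfrak m$-equivariant map $J:A[N_M]\to\mathcal O(Y\times\Omega_1)^{R_0}$ with $J(1)=D_FF$. For some constant $C$, it satisfies $\|J(Q)\|_Y\le C^{1+\deg Q}$ for all monomials $Q$.*

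*Proof.* Let $Q$ be a monomial of weight $d\kappa-\nu$. The Casimir operator of $\mathfrak m$ is scalar on $A[N_M]$, which gives
$$c_\nu Q=\sum_{E_{ij}\in\mathfrak n_M}E_{ji}(E_{ij}Q).\tag{4.3}$$
Here $E_{ij}Q$ is an integral combination of monomials with smaller $\nu$. The $c_\nu$ with $\nu\ne0$ are not zero divisors. So over the total ring of fractions of $A$ the module is generated by $1$, and by comparison of characters it is the Verma module. Thus $J$ exists with denominators in $A$.

*There are no denominators.* We use induction on $\nu$. If all $\nu_i\le d_i$, then (4.3) introduces each $c_{\nu'}$ with $\nu'\le\nu$ at most once, and $D_F$ absorbs these factors.

Otherwise choose $i$ with $\nu_i>d_i$, and put $t=t_i$. By induction and (4.3), $f=c_\nu J(Q)$ is analytic. Apply to the equation $F=\alpha(t)^{-1}\sum_g[gt]F$ the element of the enveloping algebra that takes $1$ to $Q$. Moving it past $[gt]$ gives
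$$J(Q)=\alpha(t)^{-1}\sum_g[gt]J(Q_g),\qquad Q_g(v)=Q(tvt^{-1}g^{-1}).\tag{4.4}$$
Now $Q_g-p^{\nu_i}Q$ is an integral combination of monomials with smaller $\nu$. Hence
$$\Big(1-p^{\nu_i}\alpha(t)^{-1}\sum_g[gt]\Big)f$$
is $c_\nu$ times a germ. By Lemma 3.1 and the choice of $i$, the operator in parentheses is invertible on the completion for $\|\cdot\|_{\mathcal I}$. So the value of $f$ at each $\mathbb C_p$-point of $\mathcal I$ lies in $c_\nu A$.

Apply to $f$ any continuous linear form on $A/c_\nu A$. The result is a holomorphic function on $Y$ vanishing on $\mathcal I$. The set $\mathcal I$ is stable under $M_0$, whose open subgroups are Zariski dense in $M$. So this function vanishes on the ordinary part of a small neighbourhood, and hence on $Y$. Since $A/c_\nu A$ is of countable type, $f$ is divisible by $c_\nu$, as required.

*Growth.* Let $e$ be the height of $\nu$. The functions $1$ and $d\kappa_i-d\kappa_{i+1}$ are linearly independent at each of the finitely many Shilov points of $\Omega_1$. So at those points
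$$|c_\nu|\ge\varepsilon\max_i|\nu_i|_p\ge\varepsilon|e|_p,$$
with $\varepsilon>0$ independent of $\nu$. Let $b_e$ be the largest $\|J(Q)\|_Y$ for monomials of height at most $e$. Then (4.3) gives $b_e\le C|e|_p^{-1}b_{e-1}$. Since $|e!|_p^{-1}\le p^e$ and $e\le n\deg Q$, the bound follows. ∎

## 5. A family of test vectors

Define characters $\mathbf k_i:\mathbb Z_p^\times\to\mathcal O(\Omega)^\times$ by $\mathbf k_i=\kappa'_i/\kappa_i$ for $i\le r$ and $\mathbf k_i=\kappa_i/\kappa'_i$ for $i>r$. At an arithmetic point $\mathbf k_i(y)=y^{k_i}\varepsilon_i(y)$, with $\varepsilon_i$ of finite order. Extend these characters by zero to $\mathbb Q_p$.

Let $x$ be an arithmetic point. We define a classical cusp form $\varphi_x$.

In setting (A), define a smooth character $\chi$ by $\alpha_x(t)=t^a\chi(t)|t|^{-\varrho}$. Let $I(\chi)$ be the normalized induction from the lower triangular Borel subgroup; it contains $C_c^\infty(N(\mathbb Q_p))$. By Casselman's theory of Jacquet modules and Bernstein's second adjointness, there is an equivariant map from $\mathbb D_a\otimes I(\chi)$ to cusp forms which sends $1\otimes\mathbf 1_{N_0}$ to $F_x$.

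Write elements of $N$ as $c(Y)n'$, with $n'\in N'$ and $c(Y)=\left(\begin{smallmatrix}1_{n-1}&Y\\0&1\end{smallmatrix}\right)$. Put
$$\varphi_p(c(Y)n')=\mathbf 1_{N'_0}(n')\prod_{i\le r}\widehat\varepsilon_i(Y_i)\prod_{i>r}\varepsilon_i(Y_i),\qquad\widehat\varepsilon(Y)=\int\varepsilon(y)\psi(yY)\,dy .$$
Let $\varphi_x$ be the image of $y^k\otimes\varphi_p$.

In setting (B), put $\varphi_p=\sum_j\varepsilon_1(j_1)e_jf_p$ for any large $m$, and $\varphi_x=y^k\otimes\varphi_p\otimes f^{p,\infty}$.

In both settings $\mathrm{res}\,\varphi_x$ has weight $\kappa'_x$.

**Proposition 5.1.** *There is a germ $\Theta$ over $\Omega$ with $\Theta_x=D_F(x)\varphi_x$ at every arithmetic point. In setting (B) we put $D_F=1$.*

*Proof.* In (A), the function $\Phi(v,\xi)=\prod_i\mathbf k_i(y_i(v,\xi))$ is locally analytic on $N_{M,0}\times\mathbb Z_p^r$. Choose $m_0$ so that on each residue class modulo $p^{m_0}$ it is given by a power series bounded by $1$ on the corresponding polydisc.

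For $m>m_0$ put $t=\prod_{i\ne r}t_i^m$. Let $g$ run over representatives of $N_{M,0}/tN_{M,0}t^{-1}$. For $\xi\equiv j \bmod p^m$, expand
$$\Phi(tvt^{-1}g^{-1},\xi)=\sum_\gamma\Phi_{g,j,\gamma}(v)\,(\xi-j)^\gamma .$$
The coefficients of degree $e$ of the power series $\Phi_{g,j,\gamma}$ are bounded by $p^{m_0|\gamma|-(m-m_0)e}$. For $m$ large, Proposition 4.3 therefore defines $J(\Phi_{g,j,\gamma})$, with norm at most $Cp^{m_0|\gamma|}$. By Lemma 3.3,
$$\Theta=\alpha(t)^{-1}\sum_{g,j,\gamma}(E-j)^\gamma\,e_j\,[gt]\,J(\Phi_{g,j,\gamma})\tag{5.1}$$
is a germ.

At an arithmetic point the expansion is that of $y^k(tvt^{-1}g^{-1},\xi)$, multiplied by the constant $\varepsilon(g^{-1},j)$, where $\varepsilon=\prod\varepsilon_i(y_i)$. Its coefficients lie in $V_a$. On $V_a$, equivariance shows that $J_x(Q)$ is the image of $D_F(x)\,Q\otimes\mathbf 1_{N_0}$.

The operator $\alpha(t)^{-1}[gt]$ undoes the substitution in $v$. It replaces $\mathbf 1_{N_0}$ by the characteristic function of $tN_{M,0}t^{-1}g^{-1}R_0$. Summing over $g$ and $j$, we obtain $D_F(x)\,y^k\otimes\phi$, where $\phi$ is described as follows. It vanishes at $v\,u(X)$ unless $v$ and the first $s-1$ columns of $X$ are integral. In that case, with $X_n$ the last column of $X$,
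$$\phi(v\,u(X))=\int_{\mathbb Z_p^r}\varepsilon(v,\xi)\,\psi(\xi X_n)\,d\xi .$$
The last column of $v\,u(X)$ begins with $v_1X_n$, and $\xi X_n=(\xi v_1^{-1})(v_1X_n)$. Hence $\phi=\varphi_p$.

In (B), let $F_1=\prod_{i\ge2}y_i^{k_i}\otimes f_p\otimes f^{p,\infty}$. For large $m$ put
$$\Theta=\sum_j\sum_{e\ge0}\frac{\mathbf k_1^{(e)}(j_1)}{e!}(E_{1n}-j_1)^e\,e_jF_1 .$$
This converges by Lemma 3.3. It has the stated specializations because $y_1=E_{1n}$. ∎

## 6. Contraction with a dual family

In §§6.1–6.3 everything takes place on $H$, and we drop the primes from $\mathcal I$, $Y_w$, $\mathfrak m$, $\mathfrak p^\pm$ and $R$. If $s=1$, all germs on $H$ are holomorphic and there is no boundary. We then put $\widetilde\lambda=\lambda$ and $D_\lambda=1$.

Assume now $s>1$. Put $U=U_{t_r}=[t_r]$ and $\alpha_r=\alpha'(t_r)$. Let $d$ be the integer part of the maximum of $\operatorname{ord}_p\alpha_r$ on $\Omega$. The operator $U$ commutes with $\mathfrak m$, and
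$$XU=p\,UX\qquad(X\in\mathfrak p^-).\tag{6.1}$$

### 6.1. Truncation

The form $h$ has scalar weight, say $(c,\dots,c;-c,\dots,-c)$ with $c>0$. For $i\le r<j$ put $\zeta_{ji}=-E_{ij}h/(2ch)$. Then $E_{ji}\zeta_{j'i'}=\delta_{ii'}\delta_{jj'}$. So $\zeta$ is an $M$-equivariant system of affine coordinates on the fibres of $\mathcal P\to\mathcal M$, wherever $h\ne0$. We take $w$ large enough that $h$ has no zero on $\overline Y_w$.

Let $Y(w,\rho)$ be the set of points above $Y_w$ with $|\zeta|\le\rho$. For a function $f$ on it, let $f_{\le d}$ be its Taylor polynomial of degree $d$ in $\zeta$. Truncation preserves weights.

Put $\Delta=\sum_{i\le r<j<n}E_{ij}E_{ji}$; it commutes with $U$. Let $X_1,\dots,X_q$ be the monomials of degrees $1,\dots,d$ in $\operatorname{Sym}\mathfrak p^-$, and let $-\nu_i$ be the weight of $X_i$. Define
$$\Pi=\prod_{i=1}^q(\Delta+c'_{\nu_i}),\qquad D_\lambda=\prod_{i=1}^qc'_{\nu_i},\qquad \operatorname{Hol}f=\Pi(f_{\le d}).$$
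If $X_i$ has degree $e$, then $c'_{\nu_i}\ge e(l'_r-l'_{r+1}-e)$ at an arithmetic point. So $D_\lambda(x)\ne0$ if $d<l'_r-l'_{r+1}$.

**Lemma 6.1.** *If $f$ has weight $\kappa'$, then $\operatorname{Hol}f$ is holomorphic.*

*Proof.* Order the $X_i$ by increasing degree, and within a degree by decreasing height of $\nu_i$. Let $\mathrm{Fil}_i$ consist of the functions of weight $\kappa'$ and degree at most $d$ which are killed by all $X_j$ with $j>i$. For $f\in\mathrm{Fil}_i$, the function $X_if$ is killed by $\mathfrak p^-$ and $\mathfrak n_M$, and has infinitesimal weight $d\kappa'-\nu_i$.

On $\mathfrak n_M$-invariant vectors of weight $b$, the Casimir operator of $\mathfrak{gl}_{n-1}$ equals
$$\langle b+\varrho',b+\varrho'\rangle-\langle\varrho',\varrho'\rangle+2\Delta.$$
It commutes with $X_i$, so $X_i(\Delta+c'_{\nu_i})f=0$. It also preserves $\mathrm{Fil}_i$. Hence $\Delta+c'_{\nu_i}$ maps $\mathrm{Fil}_i$ into $\mathrm{Fil}_{i-1}$, and $\mathrm{Fil}_0$ consists of holomorphic functions. ∎

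### 6.2. Iterating $U$

**Lemma 6.2.** *Let $\rho$ be large, let $\varepsilon>0$, and let $f$ be an $R_0$-invariant germ. For $w$ and $m$ large, $U^mf$ is defined on $Y(w,\rho)$, and its norm there is $O(p^{\varepsilon m})$.*

*Proof.* Conjugation by $t_r^{-1}$ multiplies $\mathfrak p^-$ by $p$. So $t_r$ changes $\zeta$ into $p\zeta$ plus a function on $\mathcal M$, bounded on $Y_w$. For large $\rho$, therefore, $Y(w,\rho)$ is a neighbourhood stable under $R_0$ and $t_r$. On it $U$ has norm at most $p^{rs}$.

The set $\bigcap_wY(w,\rho)$ is a bounded tube in the fibres through $\mathcal I$, and $t_r^m$ contracts it towards $\mathcal I$ by the factor $p^m$. By compactness, any given neighbourhood contains $Y(w,\rho)*t_r^m$ for some $m$ and $w$. Hence the $U^mf$, for large $m$, are defined on a common neighbourhood and grow at most geometrically there.

By (6.1) and Lemma 3.1, $\|bU^mf\|_{\mathcal I}\le\|bf\|_{\mathcal I}$ for every product $b$ of elements of $\mathfrak m$ and of $\mathfrak p^-$. So Lemma 3.2 applies with $\theta=1$. It gives the bound $O(p^{\varepsilon m})$ on some neighbourhood. A further fixed power of $U$ carries this bound to some $Y(w,\rho)$. ∎

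### 6.3. The limit formula

Let $\mathrm{hol}$ denote the orthogonal projection, for the Petersson product, from classical cusp forms to holomorphic ones.

**Proposition 6.3.** *Let $f$ be a germ of weight $\kappa'$ over $\Omega$ such that $f_x$ is a classical cusp form at every arithmetic point. Then*
$$\widetilde\lambda(f)=\lim_{m\to\infty}\alpha_r^{-m}\,\lambda(\operatorname{Hol}U^mf)$$
*exists in $\mathcal O(\Omega)$. At every arithmetic point, $\widetilde\lambda(f)(x)=D_\lambda(x)\,\lambda_x(\mathrm{hol}\,f_x)$.*

*Proof.* Put $f_m=U^mf$.

*The terms are defined.* At an arithmetic point, $\operatorname{Hol}f_m$ multiplied by a power of $h$ is a sum of products of a derivative of $f_{m,x}$ with derivatives of $h$. This sum is rapidly decreasing, and it is holomorphic by Lemma 6.1. So it is a holomorphic cusp form. By Lemma 4.2, the $\operatorname{Hol}f_m$ for large $m$ lie in a single Banach module $S'_{w'}(\Omega,\kappa')$.

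*Convergence.* Let $X$ be a monomial of degree $d+1$ in $\mathfrak p^-$. Then $Xf_m=p^{m(d+1)}U^mXf$, which is $O(p^{-m(d+1-\varepsilon)})$ on $Y(w,p\rho)$ by Lemma 6.2. Integrating $d+1$ times introduces denominators of only polynomial size in the degree. Hence $f_m-(f_m)_{\le d}$ satisfies the same bound on $Y(w,\rho)$.

The operator $U$ preserves functions of degree at most $d$ and commutes with $\Pi$. Therefore
$$\operatorname{Hol}f_{m+1}-U\operatorname{Hol}f_m=\operatorname{Hol}U\big(f_m-(f_m)_{\le d}\big).$$
Apply $\lambda$, using the norm bound of Lemma 4.2. This gives
$$\lambda(\operatorname{Hol}f_{m+1})-\alpha_r\lambda(\operatorname{Hol}f_m)=O(p^{-m(d+1-\varepsilon)}).$$
Since $\|\alpha_r^{-1}\|<p^{d+1}$, the limit exists once $\varepsilon$ is small.

*Specialization.* The form $f_x$ lies in a finite-dimensional $U$-stable space $\mathcal C$ of classical cusp forms of weight $\kappa'_x$. The preceding argument, over the point $x$, defines $\widetilde\lambda_x$ on $\mathcal C$. Both $\widetilde\lambda_x$ and $\lambda_x\circ\mathrm{hol}$ vanish on $(U-\alpha_r(x))\mathcal C$. So it suffices to compare them on a generalized eigenvector $g$ with eigenvalue $\alpha_r(x)$.

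For $X$ as above, $XU^mg$ decays faster than $|\alpha_r(x)|^m$ on a neighbourhood. This forces $Xg=0$ there. The set $\mathcal I$ meets every connected component at every level, by density of the ordinary locus and strong approximation. Hence $Xg=0$ everywhere, and $g$ has degree at most $d$.

It follows that $\operatorname{Hol}U^mg=U^m\Pi g$, so $\widetilde\lambda_x(g)=\lambda_x(\Pi g)$. Finally, $\mathrm{hol}$ kills the image of $\mathfrak p^+$, hence that of $\Delta$. Therefore $\Pi g=\mathrm{hol}\,\Pi g=D_\lambda(x)\,\mathrm{hol}\,g$. ∎

### 6.4. Interpolation of periods

**Theorem 6.4.** *In either setting there is a unique meromorphic function $L=L(F,\lambda)$ on $\Omega$ which is analytic at every arithmetic point $x$ of small slope and satisfies*
$$L(x)=\lambda_x(\mathrm{hol}\ \mathrm{res}\ \varphi_x)$$
*there. The product $D_FD_\lambda L$ is analytic on $\Omega$.*

*Proof.* By Zariski density, $\mathrm{res}\,\Theta$ has weight $\kappa'$. Put $L=\widetilde\lambda(\mathrm{res}\,\Theta)/(D_FD_\lambda)$. Propositions 5.1 and 6.3 give the formula at all arithmetic points where $D_FD_\lambda\neq0$. These are Zariski dense.

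Now let $x$ be any arithmetic point of small slope. Repeat the construction on a small standard neighbourhood of $x$, on which the slopes are constant. By (4.1), the new denominator does not vanish at $x$. By density, the new function is the restriction of $L$. Uniqueness also follows from density. ∎

**Remark 6.5.** In slope zero, $D_F=D_\lambda=1$. Suppose also that $|\lambda_x(f)|\le\|f\|_{\mathcal I}$, as holds for an integral anti-ordinary family. Then the limit formula and Lemma 3.1 give $|L|\le\|\Theta\|_{\mathcal I}$. By (4.4) and Lemma 3.1, this is at most $\|F\|_{\mathcal I}$ in (A) and $\|F_1\|_{\mathcal I}$ in (B). So $L$ is bounded on Hida families.

## 7. Local factors and the main theorem

Call an arithmetic point $x$ *tempered* if the following hold.

* The form $F_x$ is a non-zero vector in an irreducible cuspidal representation $\pi$.
* On classical forms, $\lambda_x$ is non-zero and factors through the orthogonal projection to an irreducible cuspidal representation $\tau$.
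* Both $\pi$ and $\tau$ have generic parameters and are everywhere tempered.

If $F_x$ or $\lambda_x$ has several such components, then $L(x)$ is a sum of periods, and what follows applies to each term.

### 7.1. The factor at $p$

Let $\mathcal W$ be the $\psi$-Whittaker model of $\pi_p$, and $\mathcal W'$ the $\psi^{-1}$-Whittaker model of $\tau_p^\vee$. Let $\Psi(\sigma,W,W')$ be the Rankin–Selberg integral [JPSS], which converges at $\sigma=\frac12$. Let $\mathbf w$ be the antidiagonal permutation matrix in $GL_{n-1}$. Use the measure $dt\,dn'\,d\bar n$ on $H(\mathbb Q_p)$, each factor giving volume $1$ to integral points.

In setting (A), the Jacquet integral on $I(\chi)$ factors through $\pi_p$. So $F_x$ has a local component $W_F\in\mathcal W$ with $W_F(1)=1$.

In setting (B) we now choose $f_p$. Let $\eta$ be the character of $T'_0$ with $\eta_1=1$ and with $\eta_i$ the finite part of $\kappa'_i$ for $i\ge2$. By the theory of the Kirillov model, there is a unique $W_F\in\mathcal W$ whose restriction to $H(\mathbb Q_p)$ is supported on $N'\mathbf wB'_0$ and satisfies $W_F(\mathbf wb)=\eta(b)$ for $b\in B_0'$. By uniqueness, it is $N_0$-invariant and a $T_0$-eigenvector. We take $f_p=W_F$.

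Define a smooth character $\mu$ by $\alpha'_x(t)=t^{a'}\mu(t)|t|^{-\varrho'}$. The eigenfunctional $\lambda_x$ factors at $p$ through the Jacquet module of $\tau_p$. It therefore corresponds to a surjection
$$I(\mu_{n-1}^{-1},\dots,\mu_1^{-1})\to\tau_p^\vee,$$
which is unique up to a scalar because $\tau_p$ is generic.

Let $f'_m$ be the section supported on $\bar B'\mathbf w\bar N'(p^m)$ with value $\operatorname{vol}(\bar N'(p^m))^{-1}$ on $\mathbf w\bar N'(p^m)$. Its Whittaker function $W'_m$ satisfies $W'_m(\mathbf w)=1$. Pairing a fixed vector of $\tau_p$ with $f'_m$, for $m$ large, computes the functional on the Jacquet module.

We thus have embeddings $\iota:\mathcal W\to\pi$ and $\iota':\mathcal W'\to\bar\tau$, equivariant at $p$, such that
$$\iota(W_F)=F_x,\qquad\lambda_x(\mathrm{hol}\,f)=\int_{[H]}f\cdot\iota'(W'_m)\quad(m\gg0)\tag{7.1}$$
for classical cusp forms $f$ of weight $\kappa'_x$.

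In setting (A) put
$$\mathcal E_p(x)=\prod_{l_i>l'_j}\gamma(\sigma,\chi_i\mu_j^{-1},\psi)^{-1}\Big|_{\sigma=1/2}.$$
In setting (B) put $\mathcal E_p(x)=1$.

**Lemma 7.1.** *Let $W$ be the Whittaker function of $\varphi_p$. For $m$ large, $\Psi(\frac12,W,W'_m)=\pm\mathcal E_p(x)$.*

*Proof.* In setting (A) consider
$$\Lambda(\sigma)=\int_{H(\mathbb Q_p)}\varphi_p\big(c(1,\dots,1)\,g\big)\,f'_m(\mathbf wg)\,|\det g|^{\sigma-1/2}\,dg .$$
This is an integral over the open $H$-orbit in the product of the two flag varieties.

By [LLSS, Theorem 1.6(b)], the open orbit integral for $I(\chi)\times I(\chi')$ equals $\pm\prod_{i+j\le n}\gamma(\sigma,\chi_i\chi'_j,\psi)$ times the Rankin–Selberg integral. This holds in particular when the characters are unitary and $0<\operatorname{Re}\sigma<1$. Their base point and ours are integral, and both lie in the open orbit modulo every prime. So they differ by an element of $(\bar B\times\bar B'\times H)(\mathbb Z)$, which affects only the sign. Thus
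$$\Lambda(\sigma)=\pm\prod_{i\le j}\gamma(\sigma,\chi_i\mu_j^{-1},\psi)\cdot\Psi(\sigma,W,W'_m).$$

Write $g=tn'\bar n$. For $m$ large, the integrals over $\bar n$ and $n'$ give $1$. Let $\phi_i$ be $\widehat\varepsilon_i$ for $i\le r$ and $\varepsilon_i$ for $i>r$. The substitution $Y_i=t_i^{-1}$ leaves
$$\Lambda(\sigma)=\prod_{i<n}\int\phi_i(Y)\,(\chi_i^{-1}\mu_i)(Y)\,|Y|^{1-\sigma}\,d^\times Y .$$
For $i>r$ the factor is $1$. For $i\le r$ it is $\gamma(\sigma,\chi_i\mu_i^{-1},\psi)$, by Tate's functional equation. By (2.1), the pairs that do not cancel are exactly those with $l_i>l'_j$. The resulting identity is one of rational functions in $p^{-\sigma}$, $\chi_i(p)$ and $\mu_j(p)$, so it holds for all characters.

In setting (B), the operator $\sum\varepsilon_1(j_1)e_j$ multiplies $W_F(\mathbf wtn')$ by $\varepsilon_1(t_1)$. So $W(\mathbf wb)=\mu(b)$ on $B'_0$, and $W(\mathbf wb)=0$ elsewhere on $B'(\mathbb Q_p)$. Unfolding the Jacquet integral of $f'_m$ gives $\Psi=\int_{B'_0}db=1$. ∎

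### 7.2. The factor at $\infty$

Put
$$\Gamma_\infty(x)=\frac{\dim V_a}{\dim V_{a'}}\cdot\frac{\prod_{i,j}\Gamma(|l_i-l'_j|+\frac12)}{\prod_{i<j}\Gamma(l_i-l_j+1)\,\prod_{i<j}\Gamma(l'_i-l'_j+1)}.$$
The following is proved in §A.2.

**Lemma 7.2.** *Give the vectors $1\in\mathbb D_a$ and $1'\in\mathbb D_{a'}$ norm one. Then*
$$\int_{H(\mathbb R)}\langle g\,y^k,y^k\rangle\,\overline{\langle g1',1'\rangle}\,dg=C_\infty\Gamma_\infty(x),$$
*where $C_\infty>0$ depends only on $r$, $s$ and the Haar measure.*

### 7.3. The main theorem

Let $S$ be a finite set of primes, not containing $p$, such that all data are unramified outside $\Sigma=S\cup\{p,\infty\}$. Put
$$\mathcal L(x)=\frac{L^\Sigma(\frac12,\pi\times\tau^\vee)}{L^\Sigma(1,\pi,\mathrm{Ad})\,L^\Sigma(1,\tau,\mathrm{Ad})}.$$

Let $J_V$ be the Gram matrix of our basis, and put $g_p=-J_V^{-1}\in H(\mathbb Q_p)$. For a form $f$ on $G$ or $H$, put $f^\sharp(g)=f(\bar g\,g_p)$. At $p$ this operation twists by $g\mapsto{}^tg^{-1}$. So does the usual involution $W\mapsto\widetilde W$ of [JPSS].

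Pair Whittaker functions by integration over the mirabolic subgroup modulo its maximal unipotent subgroup. For $g\in H(\mathbb Q_S)$, define $Q_F(g)$ and $Q^\sharp_F(g)$ by
$$\int_{[G]}g\iota(W_1)\cdot\overline{\iota(W_2)}=Q_F(g)\langle W_1,\overline{W_2}\rangle,\qquad\int_{[G]}g\iota(W_1)\cdot\iota(W_2)^\sharp=Q^\sharp_F(g)\langle W_1,\widetilde W_2\rangle .$$
Define $Q_\lambda$ and $Q^\sharp_\lambda$ from $\iota'$ in the same way, and put
$$Q(x)=\int_{H(\mathbb Q_S)}Q_FQ_\lambda,\qquad Q^\sharp(x)=\int_{H(\mathbb Q_S)}Q_F^\sharp Q_\lambda^\sharp .$$
So $Q(x)$ is the product of two Petersson norms, normalized at $p$, with the Ichino–Ikeda integral at the tame places. The number $Q^\sharp(x)$ is its bilinear counterpart.

**Theorem 7.3.** *Let $p$ split in $\mathcal K$, and let $r,s\ge1$. Take $(F,\lambda)$ as in setting (A), or as in setting (B) with the vector $f_p$ of §7.1. Then $L=L(F,\lambda)$ is a meromorphic function on $\Omega$, with $D_FD_\lambda L$ analytic. It is analytic at every arithmetic point of small slope. At every such point $x$ which is tempered,*
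$$|L(x)|^2=2^{-\beta}C\cdot|\mathcal E_p(x)|^2\,\Gamma_\infty(x)\,\mathcal L(x)\,Q(x),\tag{7.2}$$
$$L(x)^2=\pm2^{-\beta}C\cdot\gamma(\tfrac12,\pi_p\times\tau_p^\vee,\psi)\,\mathcal E_p(x)^2\,\Gamma_\infty(x)\,\mathcal L(x)\,Q^\sharp(x).\tag{7.3}$$
*Here $|\cdot|$ is the complex absolute value, and $C>0$ depends only on $V$, $V'$, $\Sigma$ and the measures. The number $2^\beta$ is the order of the component group of the global parameter; it is $4$ when both base changes are cuspidal. The sign is a fixed monomial in the central signs of $\pi_p$ and $\tau_p$.*

*Proof.* The analytic assertions are Theorem 6.4. By that theorem and (7.1), $L(x)=P(f,f')$, where $P$ is the period over $[H]$, $f=\varphi_x$ and $f'=\iota'(W'_m)$.

Let $\tilde f\in\bar\pi$ and $\tilde f'\in\tau$ be unramified outside $\Sigma$. The Ichino–Ikeda formula [BPLZZ, BPCZ] reads
$$P(f,f')\,P(\tilde f,\tilde f')=2^{-\beta}C_1\,\mathcal L(x)\int_{H(\mathbb Q_\Sigma)}\langle gf,\tilde f\rangle\langle gf',\tilde f'\rangle\,dg,$$
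with $C_1>0$ independent of $x$. At the split place $p$, the integral of matrix coefficients in Whittaker models is a constant times the product of two Rankin–Selberg integrals at $\frac12$ ([SV, §18.4], [Z, §4]).

Take $\tilde f=\bar f$ and $\tilde f'=\overline{f'}$. Lemmas 7.1 and 7.2 give (7.2).

For (7.3), take $\tilde f=f^\sharp$ and $\tilde f'=f'^\sharp$. These lie in $\bar\pi$ and $\tau$, because conjugation takes each local component to its contragredient, and by multiplicity one [Mok, KMSW]. A change of variable gives $P(f^\sharp,f'^\sharp)=P(f,f')$.

At $p$, the local functional equation [JPSS] gives
$$\Psi(\tfrac12,\widetilde W,\widetilde W'_m)=\pm\gamma(\tfrac12,\pi_p\times\tau_p^\vee,\psi)\,\Psi(\tfrac12,W,W'_m),$$
with a sign of the stated kind. The sign in Lemma 7.1 is squared.

At $\infty$, the operations $f\mapsto f^\sharp$ and $f\mapsto\bar f$ induce the same involution on $\mathfrak{gl}_n(\mathbb R)$. Since $y^k\in U(\mathfrak{gl}_n(\mathbb R))\cdot1$, the archimedean factor is again that of Lemma 7.2. ∎

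**Corollary 7.4.** *Suppose that $\Omega$ is irreducible and that $\mathcal E_p\mathcal LQ\ne0$ at one tempered point of small slope. Then $L(\frac12,\pi\times\tau^\vee)\ne0$ at all tempered points of small slope outside a proper analytic subset of $\Omega$.*

*Proof.* By (7.2), the analytic function $D_FD_\lambda L$ is not identically zero. Apply (7.2) again away from its zeros. ∎

**Remark 7.5.** In setting (A), $\mathcal E_p(x)\ne0$ whenever $\pi_p$ and $\tau_p$ are principal series. The factor at $p$ in (7.3) is then
$$\prod_{l_i>l'_j}\gamma(\tfrac12,\chi_i\mu_j^{-1},\psi)^{-1}\prod_{l_i<l'_j}\gamma(\tfrac12,\chi_i^{-1}\mu_j,\psi^{-1})^{-1}.$$
This is the Coates–Perrin-Riou factor, with one product for each prime above $p$.

In setting (B) the factor is $\prod_j\gamma(\frac12,\pi_p\otimes\mu_j^{-1},\psi)$. For $j\ge2$ the weight is fixed, so $\mu_j(p)$ is analytic on $\Omega$, and the $j$-th term is a meromorphic function there. The only true modification is the term $j=1$, and it involves no refinement of $\pi_p$. This explains why no Panchishkin condition on $\pi$ is needed, a point raised in [H, §8.5] and in the introduction of [HHY].

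## 8. Open questions

### 8.1. Non-split primes

One would like Theorem 7.3 for every $p$, and I have not proved this. For non-split $p$, the element $t_r$ is in general not available, and Serre–Tate coordinates must be replaced by Lubin–Tate coordinates. The required overconvergence is closely related to a conjecture in [GHH].

### 8.2. Other interlacing patterns

Outside (2.1) the period does not pair holomorphic with anti-holomorphic discrete series. When it is a cup product in coherent cohomology, one can hope to combine §§4 and 6 with the higher Coleman theory of [BP].

### 8.3. Poles and tame factors

We have bounded the poles of $L$ but have not decided which of them occur. As in [H], the integrals at the primes in $S$ are left unevaluated.

## Appendix

### A.1. Proof of Lemma 4.2

Work at level $p^{w+1}$, on the normalization of a smooth toroidal model of hyperspecial level [La]. Let $\overline Y$ be the part of $\overline Y_w$ where $|z|\le p^{-w-1}$ and $|h|\ge p^{-\varepsilon}$. It contains $\overline Y_{w'}$ for some $w'$.

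The Hodge–Tate filtration is $\mathbb Q_p$-rational at ordinary points. So for small $\varepsilon$, the condition on $z$ cuts out an open and closed subset of $\{|h|\ge p^{-\varepsilon}\}$.

Cover the hyperspecial model by finitely many formal affine charts $\operatorname{Spf}\mathcal R$. On the ordinary part above a chart, $s_{HT}$ is algebraic modulo $p^{w+1}$. So for small $\varepsilon$ it is congruent modulo $p^w$ to an analytic frame. Above the chart, $\overline Y$ is therefore the product of a polydisc with a finite equidimensional cover of the generic fibre of
$$\mathcal R\langle T\rangle/(Th-p^\varepsilon).$$

The ordinary locus is dense in each boundary divisor. So no component of the special fibre $Th=0$ lies in the boundary. It follows that the Shilov boundary of our affinoid lies in the locus of good reduction, and restriction to that locus is an isometry.

The functions vanishing on the boundary thus form a closed subspace $\mathcal B_0$ of the Banach space $\mathcal B$ of functions on the good reduction part. The image of $f$ in $(\mathcal B/\mathcal B_0)\widehat\otimes\,\mathcal O(\Omega)$ vanishes at a Zariski dense set of points. It is therefore zero, since $\Omega$ is reduced and the spaces are of countable type. So $f$ extends to $\overline Y\times\Omega$, with no increase of norm, and vanishes on the boundary. It has weight $\kappa$ by density. ∎

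### A.2. Proof of Lemma 7.2

*The compact case.* Consider the representation of $U(n)$ with highest weight $b$ and unit highest weight vector $1$, and let $b'$ interlace $b$. Let $m_q(g)$ be the upper left minor of size $q$. Let $m'_q(g)$ be the same minor with its $q$-th column replaced by the last column of $g$. Let $\Phi$ be the $U(n-1)$-highest vector of weight $b'$ with
$$\langle g\Phi,1\rangle=\det(g)^{b_n}\prod_{q<n}m_q(g)^{b'_q-b_{q+1}}\,m'_q(g)^{b_q-b'_q}.\tag{A.1}$$

Put $B_i=b_i-i$ and $B'_i=b'_i-i$. The Gelfand–Tsetlin vector $z_{n1}^{b_1-b_1'}\cdots z_{n,n-1}^{b_{n-1}-b'_{n-1}}\cdot1$ is proportional to $\Phi$. By [Mol, §2], its squared norm is $cc'$, where
$$c=\prod_{i\le j<n}\frac{(B_i-B'_j)!}{(B'_i-B'_j)!},\qquad c'=\prod_{i<j\le n}\frac{(B_i-B_j-1)!}{(B'_i-B_j-1)!}.$$
Only the leading terms $E_{ni}\prod_{i<j<n}(E_{ii}-E_{jj}+j-i)$ of the $z_{ni}$ contribute to its inner product with $\Phi$, and this inner product is $c$. So $\|\Phi\|^2=c/c'$. In terms of the infinitesimal characters $l$ and $l'$, this reads
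$$\|\Phi\|^2=\frac{\prod_{i,j}\Gamma(|l_i-l'_j|+\frac12)}{\prod_{i<j}\Gamma(|l_i-l_j|)\,\prod_{i<j}\Gamma(|l'_i-l'_j|+1)}.\tag{A.2}$$

*Deformation.* Add a real parameter $T$ to $a_1,\dots,a_r$ and to $a'_1,\dots,a'_r$. Put $e=k_1+\dots+k_r$. On $\operatorname{Sym}^e(\mathfrak p^+)\otimes V_a$, the invariant hermitian form is a polynomial in $T$ with leading term $T^e\langle\,,\rangle_0$. Here $\langle\,,\rangle_0$ is the Fock form, in which a monomial $E^\gamma$ has squared norm $\gamma!$.

The functional $\langle\,\cdot\,,y^k\rangle_0$ vanishes on the images of $\mathfrak p'^+$ and $\bar{\mathfrak n}'_M$. Let $\Phi_T$ represent it for the invariant form. Then $\Phi_T$ is killed by $\mathfrak p'^-$ and $\mathfrak n'_M$. In particular $\Phi_0$ is a multiple of the vector $1'$ in the unique copy of $\mathbb D_{a'}$. The projection of $y^k$ to that copy therefore has squared norm
$$\|y^k\|_0^4\,/\,\|\Phi_0\|^2.$$
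The function $\|\Phi_T\|^2$ is rational in $T$ and asymptotic to $T^{-e}\|y^k\|_0^2$.

Let $T$ be a large negative integer. The irreducible quotient of our module is then finite-dimensional, with highest weight vector $1$ for the ordering $(r+1,\dots,n,1,\dots,r)$. The quotient map is bijective in degree $e$, and there the form is $(-1)^e$ times the unitary one.

At $g=v\exp(\sum\xi_iE_{ni})$, the Fock reproducing formula gives $\langle g\Phi_T,1\rangle=y^k(v,-\xi)$. Move column $n$ to the end and take $v_1=1$ and $v_2$ trivial outside its last column. Then $(m_q,m'_q)=(1,y_{r+q})$ for $q<s$, and $(m_q,m'_q)=(\pm\xi_i,\pm1)$ for $q=s-1+i$. So $\Phi_T$ has the normalization (A.1), up to sign. Hence the rational function $\|\Phi_T\|^2$ is given, up to sign, by (A.2).

Let $A_0$ be the product of the factors in (A.2) whose two indices are both at most $r$ or both greater than $r$. It is independent of $T$. The other factors form a rational function of $T$ with leading coefficient $\pm1$. By the reflection formula, its value at $T=0$ is $\pm A_1^{-1}$, where
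$$A_1=\prod_{i\le r<j\le n}\frac{\Gamma(l'_i-l_j+\frac12)}{\Gamma(l_i-l_j+1)}\prod_{i\le r<j<n}\frac{\Gamma(l_i-l'_j+\frac12)}{\Gamma(l'_i-l'_j)} .$$
Therefore $\|y^k\|_0^2=A_0$ and $\|\Phi_0\|^2=A_0/A_1$. The projection of $y^k$ has squared norm $A_0A_1$.

By Schur orthogonality, the integral in the lemma is $A_0A_1$ divided by the formal degree of $\mathbb D_{a'}$. That degree is a constant times $\prod_{i<j}(l'_i-l'_j)$. Weyl's dimension formula turns the quotient into $C_\infty\Gamma_\infty(x)$. ∎
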